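\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Concentration around juntas]{Concentration around juntas in $\ell_\infty$-product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin proved that uniformly continuous functions on the $\ell_\infty$-powers of a compact metric probability space are close to juntas, provided the support is connected and locally connected. We determine exactly which separable metric probability spaces have this property. For compact spaces the answer is connectedness alone, as Austin suspected.

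In the compact case we also show that the probability of deviating from a junta on $q$ coordinates decays like a power of $q$, and we identify that power up to a change of scale and a logarithmic factor. On the cube and the torus the probability of a deviation of size $s$ is at most $2q^{-cs}$, which is optimal apart from the constant $c$.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{metric probability space} $(X,d,\mu)$ will here mean a separable metric space, not necessarily compact, together with a Borel probability measure. We give $X^N$ the product measure $\mu^N$ and the metric
\[d^N_\infty(x,y):=\max_{n\le N}d(x_n,y_n).\]
For $S\subseteq[N]$, the operator $E_S$ integrates out the coordinates that are not in $S$. For $f:X^N\to\bbR$ put
\[\omega_f(r):=\sup\{|f(x)-f(y)|:\ d^N_\infty(x,y)\le r\}.\]
A \textbf{modulus} is a non-decreasing $\omega:[0,\infty)\to[0,\infty]$ with $\omega(r)\to0$ as $r\to0$. For $A\subseteq X$ let $A_r:=\{x:\ d(x,A)<r\}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

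Since the coordinate projections are $1$-Lipschitz, the spaces $X^N$ do not exhibit concentration of measure unless $\mu$ is a point mass. Austin~\cite{Aus} discovered that functions of a few coordinates, or \textbf{juntas}, are often the only obstruction. Say that $(X,d,\mu)$ has the \textbf{junta property} if for every $\eps>0$ and every modulus $\omega$ there is a $p$ such that, for all $N$, every $f:X^N\to\bbR$ with $\omega_f\le\omega$ is integrable and satisfies
\[\|f-E_Sf\|_{L_1(\mu^N)}<\eps\quad\hbox{for some $S\subseteq[N]$ with $|S|\le p$.}\]
The main theorem of~\cite{Aus} gives this property when $X$ is compact and $\spt\mu$ is connected and locally connected. Austin suspected that local connectedness could be dropped. Our first result confirms this and also dispenses with compactness.

\begin{thm}\label{thm:main}
A metric probability space has the junta property if and only if the following hold for every $r>0$, with $A$ ranging over Borel sets:
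\begin{itemize}
\item[(a)] $\mu(A_r)>\mu(A)$ whenever $0<\mu(A)<1$;
\item[(b)] $\mu(A_r)/\mu(A)\to\infty$ uniformly as $\mu(A)\downarrow0$.
\end{itemize}
If either condition fails, then the property already fails for bounded $1$-Lipschitz functions. If $\spt\mu$ is compact, then the property holds if and only if $\spt\mu$ is connected.
\end{thm}

For example, the standard isoperimetric inequalities show that (a) and (b) hold for every Gaussian measure on a separable Banach space. For the density proportional to $\exp(-|x|^\beta)$ on $\bbR$ they hold exactly when $\beta>1$.

For compact spaces the approximation is much better than the junta property asks. Let $\lambda(r)$ be the largest $\lambda\in[0,1]$ such that
\[\mu(A_r)\ge\mu(A)^{1-\lambda}\quad\hbox{for all Borel $A$ with $\mu(A)>0$.}\]
Let $M(r)$ be the least number of sets of diameter at most $r$ that cover $\spt\mu$, and let $L(r):=\log(\rme M(r))$.

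\begin{thm}\label{thm:compact}
Suppose that $\spt\mu$ is compact, and let $r>0$.
\begin{itemize}
\item[(i)] Assume that $\lambda(r)>0$, as is always the case if $\spt\mu$ is connected. Let $K:=L(r)^2/\lambda(r)$. For all integers $N,q\ge1$ and every continuous $f:X^N\to\bbR$ with $\omega_f(3r)\le1$, there is $S\subseteq[N]$ with $|S|\le q$ such that
\[\mu^N\{|f-E_Sf|>4+t\}\le2(\rme q)^{-ct/K}\quad\forall t\ge0.\]
If $\spt\mu$ is an interval of $\bbR$, then one may take $K:=1/\lambda(r)$.
\item[(ii)] Assume that $2\lambda(r)<\theta\le1$. There is a $c'>0$, independent of $q$, such that for every $q$ some $1$-Lipschitz $f$ on some $X^N$ satisfies
\[\mu^N\{|f-g|\ge r/2\}\ge c'q^{-\theta}\]
for every measurable $g$ that depends on at most $q$ coordinates.
\end{itemize}
\end{thm}

Integrating (i) shows that $p=\lceil\rme^{CK}\rceil$ coordinates give an $L_1$ error of at most $5\omega(3r)$. For $1$-Lipschitz functions and small $\eps$, the probability of an error greater than $\eps$ decays like a power of $q$, and the best exponent lies between
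\begin{equation}\label{eq:exponent}
c\,\frac{\lambda(\eps/15)}{L(\eps/15)^2}\quad\hbox{and}\quad2\lambda(3\eps).
\end{equation}
The logarithmic gap is absent for all measures whose support is a compact interval. We have not closed it in general; see Section~\ref{sec:ques}. For Lebesgue measure on $[0,1]$ or on $\bbT:=\bbR/\bbZ$ there is a sharp estimate at all scales at once.

\begin{thm}\label{thm:cube}
Let $X$ be $[0,1]$ or $\bbT$, with Lebesgue measure, and let $q\ge1$ be an integer. For every $1$-Lipschitz $f:X^N\to\bbR$ there is $S\subseteq[N]$ with $|S|\le q$ such that
\[\mu^N\{|f-E_Sf|>s\}\le2(\rme q)^{-cs}\quad\forall s\ge0.\]
Conversely, for each $s\in(0,1/16]$ some $1$-Lipschitz $f$ on some $X^N$ satisfies $\mu^N\{|f-g|\ge s\}\ge q^{-24s}/120$ for every measurable $g$ that depends on at most $q$ coordinates. Consequently, for all $p\in[1,\infty)$,
\[c\min\Big\{1,\frac{p}{\log(\rme q)}\Big\}\le\sup_{N,\ \Lip(f)\le1}\ \min_{|S|\le q}\|f-E_Sf\|_p\le C\min\Big\{1,\frac{p}{\log(\rme q)}\Big\}.\]
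\end{thm}

On the torus, Austin's proof needs $\exp(C\eps^{-2}\log(1/\eps))$ coordinates for $L_1$ error $\eps$. The closest later work is the junta theorem for grids of Benjamini, Ellis, Friedgut, Keller and Sen~\cite{BEFKS}. After discretization it yields $\exp(C/\eps)$, so the case $p=1$ above is essentially theirs. Used directly, their bound gives a deviation probability of $C/(s\log q)$, and $\exp((C/\eps)^p)$ coordinates for $L_p$ error $\eps$. Theorem~\ref{thm:cube} replaces these by $2q^{-cs}$ and $\exp(Cp/\eps)$.

For unbounded spaces, Keller, Mossel and Sen~\cite{KMS} proved a junta theorem for monotone sets under Gaussian and related measures, and Bouyrie~\cite{Bouy} extended Austin's semigroup argument to classes of log-concave product measures. Dimension-free isoperimetry for $d^N_\infty$ has been studied by Bobkov and Houdr\'e~\cite{BobHou} and by Barthe and Huou~\cite{BarHuo}, among others. Those works concern the growth of neighbourhoods of sets rather than approximation by juntas.

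Our proofs rest on Friedgut's argument~\cite{Fri}, applied to binary digits as in~\cite{BKKKL,BEFKS}. We apply it to thin truncations of the difference between $f$ and its conditional median, and iterate in the manner of Gromov and Milman~\cite{GroMil}. Austin passes from $\bbT$ to $X$ along a Peano curve, which is where he needs local connectedness. We instead move each coordinate a short distance along a random line segment in a Banach space. The lower bounds come from the tribes function of Ben-Or and Linial~\cite{BenLin}.

\section{Proof of the special case}\label{sec:cube}

In this section $\bbP$ is Lebesgue measure on $[0,1]^N$. Let $\sigma_j$ flip the $j^{\mathrm{th}}$ binary digit of a point of $[0,1]$, and let $\sigma_{n,j}$ do this in the $n^{\mathrm{th}}$ coordinate of $[0,1]^N$. For integrable $g$ on $[0,1]$ and $u$ on $[0,1]^N$, define
\[b(g):=\sum_{j\ge1}\|g-g\circ\sigma_j\|_1,\quad B_n(u):=\sum_{j\ge1}\|u-u\circ\sigma_{n,j}\|_1,\quad B(u):=\sum_{n\le N}B_n(u).\]
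Thus $B_n(u)$ is the mean of $b$ over the slices of $u$ in direction $n$. These quantities are seminorms, possibly infinite, which vanish on constants. By Fubini's Theorem their triangle inequalities extend to integrals.

Let $\varphi(p):=p\log(\rme/p)$, an increasing concave function from $[0,1]$ to itself. The next estimate is of the kind used in~\cite{BEFKS}.

\begin{lem}\label{lem:interval}
If $I\subseteq[0,1]$ is an interval of length $p$, then $b(1_I)\le6\varphi(p)$. If $g$ is absolutely continuous, then $b(g)\le6\|g'\|_1$.
\end{lem}

\begin{proof}
The involution $\sigma_j$ preserves measure and moves points by $2^{-j}$. Hence
\[b(1_I)\le\sum_{j\ge1}2\min\{p,2^{1-j}\}\le2p(3+\log_2(1/p))\le6\varphi(p).\]
For the second assertion, write $g=g(0)+\int_0^1g'(t)1_{(t,1]}\,\rmd t$.
\end{proof}

Fix $q\ge1$ and let $k:=1+\lfloor\log_{81}q\rfloor$, so that $6k\ge\log(\rme q)$. A \textbf{conditional median} of $u$ given $S$ is a function $g$ of the coordinates in $S$ such that $E_S1_{\{u\le g\}}$ and $E_S1_{\{u\ge g\}}$ are both at least $1/2$. For $a\in\bbR$ and $\delta>0$ let
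\[u_{a,\delta}:=\min\{(u-a)_+,\delta\}.\]

\begin{lem}\label{lem:window}
Suppose that $B_n(u)\le1/q$ for all $n\notin S$, and let $g$ be a conditional median of $u$ given $S$. Then
\[\bbP\{u\ge a+\delta,\ g\le a\}\le\frac{4B(u_{a,\delta})}{k\delta}\quad\forall a\in\bbR,\ \delta\ge1/k.\]
\end{lem}

\begin{proof}
The function $h:=u_{a,\delta}/\delta$ takes values in $[0,1]$ and has $B_n(h)\le k/q$ for $n\notin S$. We first run Friedgut's argument on $h$. Its Walsh coefficients $\hat h(J)$ are indexed by finite sets $J$ of digits $i=(n,j)$. The function $D_ih:=(h-h\circ\sigma_i)/2$ is the part of the Walsh series with $J\ni i$. Since $|D_ih|\le1$,
\[\sum_J|J|\hat h(J)^2=\sum_i\|D_ih\|_2^2\le\sum_i\|D_ih\|_1\le B(h).\]
So the sets with $|J|\ge k$ carry squared mass at most $B(h)/k$.

Bonami's inequality~\cite{Bon} states that $\sum_J3^{-|J|}\hat v(J)^2\le\|v\|_{4/3}^2$ for any $v\in L_2$. For a digit $i$ of a coordinate outside $S$, it gives
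\[\sum_{J\ni i,\ |J|<k}\hat h(J)^2\le3^{k-1}\|D_ih\|_{4/3}^2\le3^{k-1}\|D_ih\|_1^{3/2}\le3^{k-1}\sqrt{k/q}\,\|D_ih\|_1.\]
Here $3^{k-1}\sqrt{k/q}\le1/k$, because $k^{3/2}\le3^{k-1}$ and $9^{k-1}\le\sqrt q$. The Walsh series of $h-E_Sh$ consists of those terms for which $J$ contains such a digit. Therefore
\[\|h-E_Sh\|_2^2\le2B(h)/k.\]

Now condition on the coordinates in $S$. Where $g\le a$, the function $h$ vanishes with conditional probability at least $1/2$. Its conditional variance there is thus at least half the conditional probability that $h=1$. Integrating completes the proof.
\end{proof}

Summing this estimate over disjoint windows gives an $L_1$ theorem.

\begin{prop}\label{prop:L1}
For every $u\in L_1([0,1]^N)$ there is $S\subseteq[N]$ with $|S|\le q$ such that $\|u-E_Su\|_1\le CB(u)/\log(\rme q)$.
\end{prop}

\begin{proof}
By scaling it suffices to prove the bound $C/\log(\rme q)$ when $B(u)\le1$. Let $S:=\{n:\ B_n(u)>1/q\}$, so that $|S|\le q$. Let $g$ be a conditional median and let $\delta:=1/k$. Pointwise,
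\[(u-g)_+\le2\delta+\delta\cdot\#\{j\in\bbZ:\ g\le j\delta,\ (j+1)\delta\le u\}.\]
Also $\sum_j|u_{j\delta,\delta}(x)-u_{j\delta,\delta}(y)|=|u(x)-u(y)|$, so $\sum_jB(u_{j\delta,\delta})=B(u)$. Lemma~\ref{lem:window} now gives $\|(u-g)_+\|_1\le6/k$. The same holds for $(g-u)_+$, and hence $\|u-E_Su\|_1\le2\|u-g\|_1\le24/k$.
\end{proof}

For Lipschitz functions the windows can be iterated instead of summed. Let
\[\|u\|_{\exp}:=\inf\{t>0:\ \bbE\,\rme^{|u|/t}\le2\}.\]
Conditional expectations contract this norm, and $\bbP\{|u|>s\}\le2\exp(-s/\|u\|_{\exp})$. Given a map $Y$ on $[0,1]$, we also write $Y$ for its coordinatewise action on $[0,1]^N$.

\begin{prop}\label{prop:tail}
Let $Z$ be a metric space, $Y:[0,1]\to Z$ a bounded Borel map with separable range, and $K>0$. Suppose that every Lipschitz $H:Z^N\to\bbR$ satisfies
\begin{equation}\label{eq:hyp}
B(H\circ Y)\le K\Lip(H)\,\bbP\{H\circ Y\ne0\}.
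\end{equation}
Then for every $1$-Lipschitz $F:Z^N\to\bbR$ there is $S\subseteq[N]$ with $|S|\le q$ such that
\[\|F\circ Y-E_S(F\circ Y)\|_{\exp}\le CK/\log(\rme q).\]
\end{prop}

\begin{proof}
Let $S:=\{n:\ B_n(F\circ Y)>K/q\}$. By~\eqref{eq:hyp}, $|S|\le q$. For $z\in Z^N$, let $G(z)$ be the least median of the random variable obtained from $F(z)$ by replacing the coordinates outside $S$ with independent copies of $Y$. The least median is monotone and commutes with adding constants, so $G$ is $1$-Lipschitz.

Let $u:=(F-G)\circ Y/K$. Since $G$ depends only on the coordinates in $S$, we have $B_n(u)\le1/q$ for $n\notin S$. Also, $0$ is a conditional median of $u$. Each $u_{a,\delta}$ has the form $H\circ Y$ with $\Lip(H)\le2/K$, so~\eqref{eq:hyp} gives $B(u_{a,\delta})\le2\bbP\{u>a\}$. Lemma~\ref{lem:window} with $\delta=16/k$ therefore yields
\[\bbP\{u\ge a+16/k\}\le\tfrac12\bbP\{u>a\}\quad\forall a\ge0.\]
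The same applies to $-u$. By induction $\bbP\{|u|>16j/k\}\le2^{-j}$ for all integers $j\ge0$, and so $\|u\|_{\exp}\le C/k$. Finally, $F\circ Y-E_S(F\circ Y)=K(u-E_Su)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cube}]
If $H$ is Lipschitz on $[0,1]^N$, then Rademacher's Theorem gives $\sum_n|\partial_nH|\le\Lip(H)$ almost everywhere. Moreover, the gradient vanishes almost everywhere on $\{H=0\}$. By Lemma~\ref{lem:interval}, condition~\eqref{eq:hyp} holds with $Y$ the identity and $K=6$. Proposition~\ref{prop:tail} gives the tail bound. The $L_p$ bound follows from $\|\cdot\|_p\le Cp\|\cdot\|_{\exp}$ and $|f-E_Sf|\le1$. For the torus, compose with the quotient map $[0,1]\to\bbT$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:interval} and Proposition~\ref{prop:L1} show that every $\mathcal{C}^1$ function on $[0,1]^N$ or $\bbT^N$ satisfies
\[\min_{|S|\le q}\|f-E_Sf\|_1\le\frac{C}{\log(\rme q)}\sum_{n\le N}\|\partial_nf\|_1.\]
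No bound on $\|f-\int f\|_2$ is needed. This answers positively the question near the end of~\cite[Section 2]{Aus}. A discrete version, in which the size of the junta also depends on the range of $f$, is in~\cite[Section 3]{BEFKS}.
\end{rmk}

\section{Proof of the compact case}\label{sec:compact}

We begin with a construction that does not need compactness. Fix $r>0$, and assume either condition (a) or that $\lambda(r)>0$.

Partition $\spt\mu$ into countably many Borel sets of diameter at most $r$, using at most $M(r)$ of them in the compact case. Let $V$ be the set of cells of positive measure, and let $m(v):=\mu(v)$. Write $v\sim w$ if the distance between $v$ and $w$ is less than $r$; in particular $v\sim v$. For $A\subseteq V$, let $A^+$ be the set of neighbours of members of $A$. Then
\begin{equation}\label{eq:graph}
m(A^+)\ge\mu\big(({\textstyle\bigcup}A)_r\big),
\end{equation}
so the graph $V$ is connected. Give it the path metric, and embed it isometrically in the normed space $Z:=\ell_\infty(V)$.

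Suppose that $\omega_f(3r)\le1$. Choose a point in each cell, and let $F:V^N\to\bbR$ be the restriction of $f$ to these points. Then $F$ changes by at most $1$ when every coordinate moves to a neighbour, so $F$ is $1$-Lipschitz on $V^N$. Extend it to a $1$-Lipschitz function on $Z^N$ by McShane's formula.

Now let $Q$ be a Markov kernel on $V$ with $Q(v,w)=0$ unless $v\sim w$. Let $x$ have law $\mu$ and let $U$ be its cell. Given these, choose $W$ with law $Q(U,\cdot)$, and then choose $T\in[0,1]$ with a density that depends only on $(U,W)$. Put
\[Y:=U+T(W-U)\in Z.\]
For a Lipschitz $G:Z\to\bbR$, let $G_{vw}(t):=G(v+t(w-v))$ and $\partial G:=G_{UW}'(T)$.

Take $N$ independent copies of these variables, and denote the resulting $N$-tuples by the same letters. Since $\|W_n-U_n\|\le1$,
\begin{equation}\label{eq:close}
|f(x)-F(Y)|\le2.
\end{equation}
For a Lipschitz $H:Z^N\to\bbR$, define $\partial_nH$ by applying $\partial$ in the $n^{\mathrm{th}}$ variable. Given $(U,W)$, the quantity $H(Y)$ is a $\Lip(H)$-Lipschitz function of $T\in[0,1]^N$ for the $\ell_\infty$-metric, and $T$ has a density. As in the previous section, Rademacher's Theorem gives
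\begin{equation}\label{eq:grad}
\sum_{n\le N}\bbE|\partial_nH|\le\Lip(H)\,\bbP\{H(Y)\ne0\}.
\end{equation}

It remains to choose $Q$ and the law of $T$. For the rest of this section $\spt\mu$ is compact and $\lambda:=\lambda(r)>0$. Write $M:=M(r)$ and $L:=L(r)$.

\begin{lem}\label{lem:iso}
If $0<\tau\le\lambda/2$ and $A\subseteq V$ has $m(A)\le1/2$, then
\[m(A^+\setminus A)^{1+\tau}\ge c\lambda\,\varphi(m(A)).\]
\end{lem}

\begin{proof}
We may assume that $a:=m(A)>0$. Let $\ell:=\log(1/a)\ge\log2$ and $\beta:=m(A^+\setminus A)$. By~\eqref{eq:graph},
\[\beta\ge a(\rme^{\lambda\ell}-1)\ge a\lambda\ell\,\rme^{\lambda\ell/2}.\]
In particular $\beta\ge a\lambda\log2$, so $\beta^\tau\ge(a\lambda\log2)^{\lambda/2}\ge c\,\rme^{-\lambda\ell/2}$. Multiply these two bounds and use $a\ell\ge c\varphi(a)$.
\end{proof}

Fix $\tau:=\lambda/(2L)$, so that $(2M)^\tau\le2$. The next lemma converts expansion of vertex sets into an inequality along edges. Its combination of duality and metric embedding is familiar from the theory of multicommodity flows~\cite{LLR,FHL}. We use Bourgain's theorem~\cite{Bou,LLR} in the following form: for any pseudometric $D$ on at most $M$ points there is a random real function $G$, always $1$-Lipschitz for $D$, such that $\bbE|G(v)-G(w)|\ge cD(v,w)/\log(\rme M)$ for all $v,w$.

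\begin{lem}\label{lem:kernel}
One can choose $Q$ so that $Q(v,w)\ge1/(2M)$ whenever $v\sim w$, and so that every $G:V\to\bbR$ satisfies
\[\min_{z\in\bbR}\sum_v\varphi(m(v))|G(v)-z|\le\frac{CL^2}{\lambda}\sum_{v,w}m(v)^{1+\tau}Q(v,w)|G(v)-G(w)|.\]
\end{lem}

\begin{proof}
Write $\varphi_v:=\varphi(m(v))$. If $0<m(A)\le1/2$, then Jensen's inequality gives
\[\sum_{v\in A}\varphi_v\le m(A)\log\frac{\rme M}{m(A)}\le L\varphi(m(A)),\qquad\sum_{v\in A^+\setminus A}m(v)^{1+\tau}\ge\frac{m(A^+\setminus A)^{1+\tau}}{M^\tau}.\]
So Lemma~\ref{lem:iso} implies that
\begin{equation}\label{eq:sets}
\sum_{v\in A}\varphi_v\le\frac{CL}{\lambda}\sum_{v\in A^+\setminus A}m(v)^{1+\tau}.
\end{equation}

For a pseudometric $D$ on $V$ define
\[\Phi(D):=\frac{\sum_{v,w}\varphi_v\varphi_wD(v,w)}{\sum_v\varphi_v},\qquad\Psi(D):=\sum_vm(v)^{1+\tau}\max_{w\sim v}D(v,w).\]
If $D_G(v,w):=|G(v)-G(w)|$, then $\Phi(D_G)$ lies between $\min_z\sum_v\varphi_v|G(v)-z|$ and twice that minimum.

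Let $z$ be a median of $G$ under $m$. Apply~\eqref{eq:sets} to $A=\{G>s\}$ for $s>z$ and to $A=\{G<s\}$ for $s<z$, and integrate over $s$. A vertex $v$ belongs to $A^+\setminus A$ only if $s$ lies between $G(v)$ and $G(w)$ for some $w\sim v$. Hence $\Phi(D_G)\le(CL/\lambda)\Psi(D_G)$. Bourgain's theorem now gives, for every pseudometric $D$,
\[\Phi(D)\le CL\,\bbE\,\Phi(D_G)\le\Lambda\Psi(D),\quad\hbox{where }\Lambda:=CL^2/\lambda.\]

Consider the expression
\[\Phi(D)-\Lambda\sum_{v,w}m(v)^{1+\tau}Q(v,w)D(v,w),\]
where $D$ ranges over pseudometrics bounded by $1$ and $Q$ over Markov kernels supported on edges. Both ranges are compact and convex, and the expression is affine in each variable. We have shown that for each $D$ some $Q$ makes it non-positive. By the Minimax Theorem, a single $Q$ does so for all $D$. Finally, average this $Q$ with the kernel that moves to a uniformly random neighbour. This at most doubles $\Lambda$.
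\end{proof}

We now realize $(U,W,T)$, and hence $Y$, as functions on $[0,1]$. Divide $[0,1]$ into intervals $I_v$ of lengths $m(v)$. Divide each $I_v$ into intervals $I_{vw}$, for $w\sim v$, of lengths $p_{vw}:=m(v)Q(v,w)$. On $I_{vw}$ let $(U,W):=(v,w)$, and let $T$ be the increasing function whose conditional law has density
\[\gamma_{vw}(t):=\frac{\kappa_{vw}\,\rme^{-\kappa_{vw}t}}{1-\rme^{-\kappa_{vw}}}\quad(0\le t\le1),\qquad\hbox{where }\kappa_{vw}:=1+\tau\log\frac1{p_{vw}}.\]
The steep decay on edges of small mass is what keeps the next bound independent of the smallest $p_{vw}$.

\begin{lem}\label{lem:code}
Every Lipschitz $G:Z\to\bbR$ satisfies $b(G\circ Y)\le(CL^2/\lambda)\,\bbE|\partial G|$.
\end{lem}

\begin{proof}
We have $\bbE|\partial G|=\sum_{v\sim w}p_{vw}\int_0^1|G'_{vw}(t)|\gamma_{vw}(t)\,\rmd t$, where the sum is over ordered pairs. Also
\[G\circ Y=G\circ U+\sum_{v\sim w}\int_0^1G'_{vw}(t)\,1_{I_{vw}\cap\{T>t\}}\,\rmd t.\]
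Omitting subscripts, $I_{vw}\cap\{T>t\}$ is an interval of length at most $p\,\rme^{-\kappa t}$, and
\[\varphi(p\,\rme^{-\kappa t})=p\,\rme^{-\kappa t}\big(1+\log(1/p)+\kappa t\big)\le\frac{2}{\tau}\,p\kappa\,\rme^{-\kappa t}\le\frac2\tau\,p\gamma(t).\]
By Lemma~\ref{lem:interval}, the sum of integrals contributes at most $(12/\tau)\bbE|\partial G|$ to $b(G\circ Y)$. Note that $1/\tau\le2L^2/\lambda$.

For the remaining term, write $G\circ U-z=\sum_v(G(v)-z)1_{I_v}$. Lemmas~\ref{lem:interval} and~\ref{lem:kernel} give
\begin{equation}\label{eq:step}
b(G\circ U)\le\frac{CL^2}{\lambda}\sum_{v\sim w}p_{vw}\,m(v)^\tau|G(v)-G(w)|.
\end{equation}
For every $t\in[0,1]$,
\begin{equation}\label{eq:dens}
m(v)^\tau\le(2Mp_{vw})^\tau\le2p_{vw}^\tau=2\rme^{1-\kappa_{vw}}\le2\rme\,\gamma_{vw}(t).
\end{equation}
Since $|G(v)-G(w)|\le\int_0^1|G'_{vw}|$, the sum in~\eqref{eq:step} is at most $2\rme\,\bbE|\partial G|$.
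\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(i)]
First suppose that $\spt\mu$ is connected. By compactness, $\alpha:=\inf_{x\in\spt\mu}\mu(\{x\}_{r/2})$ is positive. If $\mu(A)>0$ and $\mu(A_r)<1$, then connectedness provides $x\in\spt\mu$ with $d(x,A)=r/2$. The ball $\{x\}_{r/2}$ lies in $A_r\setminus A$, so $\mu(A_r)\ge\mu(A)+\alpha$. For $0<a\le1$ and $0\le\lambda'\le1/2$ one has $a^{1-\lambda'}-a\le\lambda'\sqrt a\log(1/a)\le\lambda'$. Hence $\lambda(r)\ge\alpha/2>0$.

Now assume only that $\lambda(r)>0$. Apply Lemma~\ref{lem:code} to the slices of a Lipschitz function on $Z^N$, and sum using~\eqref{eq:grad}. This proves~\eqref{eq:hyp} with constant $CL^2/\lambda$. Let $S$ be the set that Proposition~\ref{prop:tail} gives for $F$. Taking conditional expectations in~\eqref{eq:close}, given all the variables indexed by $S$, we obtain
\[|f-E_Sf|(x)\le4+|F\circ Y-E_S(F\circ Y)|.\]
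The tail bound follows.

Lastly, let $\spt\mu$ be an interval. Take the cells to be consecutive intervals of length $r$, the last one possibly shorter, so that $V$ is a path $1,2,\ldots$. Put the $I_v$ in this order, let $Q(v,\cdot)$ be uniform on the at most three neighbours of $v$, and let $\tau:=\lambda/2$. Up to a constant,
\[G\circ U=\sum_v\big(G(v+1)-G(v)\big)1_{\{U>v\}}.\]
Let $A$ be the lighter of the two parts into which the edge $\{v,v+1\}$ cuts $V$. Then $A^+\setminus A$ consists of one endpoint $v'$ of that edge. By Lemmas~\ref{lem:interval} and~\ref{lem:iso},
\[b(1_{\{U>v\}})=b(1_{\{U\in A\}})\le6\varphi(m(A))\le Cm(v')^{1+\tau}/\lambda.\]
So~\eqref{eq:step} holds with $L$ replaced by $1$, and~\eqref{eq:dens} holds with $2M$ replaced by $3$. As $1/\tau=2/\lambda$, Lemma~\ref{lem:code} holds with constant $C/\lambda$, and the rest of the proof is unchanged.
\end{proof}

\section{Proof of the general case}\label{sec:general}

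Assume (a) and (b), fix $r>0$, and return to the construction at the start of Section~\ref{sec:compact}. The graph $V$ may now be infinite. We choose $Q$ so that it drains all the mass quickly into a finite set.

\begin{lem}\label{lem:drain}
There are a finite connected set $V_0\subseteq V$ and a Markov kernel $Q$ supported on edges such that
\[\sum_{v\notin V_0}m(v)Q(v,w)\le m(w)/3\quad\forall w\in V,\]
and such that for $v\in V_0$ the measure $Q(v,\cdot)$ is uniform on the neighbours of $v$ in $V_0$.
\end{lem}

\begin{proof}
By (b) and~\eqref{eq:graph}, there is a non-empty finite set $V_0$ such that $m(A^+)\ge4m(A)$ for all $A\subseteq V\setminus V_0$. Enlarge it to be connected.

Let $V'\subseteq V\setminus V_0$ be finite. There is a finite $V''\subseteq V$ such that $m(A^+\cap V'')\ge3m(A)$ for all $A\subseteq V'$. The weighted form of Hall's Marriage Theorem then gives a non-negative matrix on $V'\times V''$, supported on edges, with row sums $m(v)$ and column sums at most $m(w)/3$.

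Let $V'$ increase to $V\setminus V_0$, and pass to an entrywise convergent subsequence of these matrices. The column bounds persist in the limit. So do the row sums, because each row is dominated by the summable sequence $m(w)/3$. Dividing row $v$ by $m(v)$ defines $Q(v,\cdot)$ for $v\notin V_0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Take this $Q$, and let $T$ be uniform on $[0,1]$. For each coordinate, run a $Q$-chain from $U$, using fresh randomness, and let $R$ be the first point of $V_0$ that it occupies. By induction on $j$, the probability that the chain is at $v$ at time $j$ without having been in $V_0$ earlier is at most $3^{-j}m(v)$. So $R$ is reached in at most $3/2$ steps on average. It follows that $\|Y\|$ is integrable, and hence so is any continuous $f$ with $\omega_f(3r)\le1$, by~\eqref{eq:close}.

Let $G:Z\to\bbR$ be Lipschitz. Summing over the steps of the chain gives
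\begin{equation}\label{eq:round}
\bbE|G(Y)-G(R)|\le\bbE|G(Y)-G(U)|+\tfrac32\,\bbE|G(W)-G(U)|\le\tfrac52\,\bbE|\partial G|.
\end{equation}
Fix $v_0\in V_0$. The set $V_0$ is finite and connected, and $(U,W)$ charges each of its edges. Together with~\eqref{eq:round}, this implies that
\begin{equation}\label{eq:poinc}
\bbE|G(Y)-G(v_0)|\le K_0\,\bbE|\partial G|
\end{equation}
for some $K_0$ that depends only on the space and on $r$.

Now let $\omega_f(3r)\le1$, let $F$ be as before, and define $\bar F:V_0^N\to\bbR$ by $\bar F(v):=\bbE[F(Y)\mid R=v]$. Let $\Pi_n$ be the conditional expectation given $R_n$ and all the variables with indices other than $n$. These operators are contractions of $L_1$, and their product sends $F(Y)$ to $\bar F(R)$. By~\eqref{eq:round} and~\eqref{eq:grad},
\begin{equation}\label{eq:Fbar}
\|F(Y)-\bar F(R)\|_1\le\sum_{n\le N}\|F(Y)-\Pi_nF(Y)\|_1\le5\sum_{n\le N}\bbE|\partial_nF|\le5.
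\end{equation}

Divide $[0,1]$ into intervals of lengths $\pi_v:=\bbP\{R=v\}>0$ for $v\in V_0$. In this way $\bar F$ becomes a step function on $[0,1]^N$. For the analogous one-variable function $\bar G(v):=\bbE[G(Y)\mid R=v]$, Lemma~\ref{lem:interval} and~\eqref{eq:poinc} give
\[b(\bar G)\le6\sum_{v\in V_0}\varphi(\pi_v)|\bar G(v)-G(v_0)|\le K_1\bbE|\partial G|,\qquad K_1:=6K_0\log\frac{\rme}{\min_v\pi_v}.\]
Each slice of $\bar F$ is an average of such functions $\bar G$, with $G$ a slice of $F$. Hence $B_n(\bar F)\le K_1\bbE|\partial_nF|$, and~\eqref{eq:grad} gives $B(\bar F)\le K_1$.

Proposition~\ref{prop:L1} now provides $S$ with $|S|\le\lceil\rme^{CK_1}\rceil$ and $\|\bar F-E_S\bar F\|_1\le1$. By~\eqref{eq:close} and~\eqref{eq:Fbar}, $f(x)$ is within $L_1$-distance $8$ of a function of the variables indexed by $S$. Therefore $\|f-E_Sf\|_1\le16$.

Given $\eps$ and $\omega$, choose $r$ with $\omega(3r)\le\eps/17$. If $\omega_f\le\omega$, then applying the above to $17f/\eps$ proves the junta property.
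\end{proof}

\section{Lower bounds}\label{sec:lower}

All the converse statements follow from one Lipschitz version of the tribes function.

\begin{lem}\label{lem:tribes}
Let $A\subseteq X$ be Borel, let $r>0$, and suppose that $a:=\mu(A)>0$ and $\bar a:=\mu(A_r)<1$. Let $q,\ell\ge1$ be integers with $\bar a^{\,\ell}\le1/(2q)$. Then there are $N$ and a $1$-Lipschitz $f:X^N\to[0,r]$ such that
\[\mu^N\{|f-g|\ge r/2\}\ge\tfrac1{16}(a/\bar a)^\ell\]
for every measurable $g$ that depends on at most $q$ coordinates.
\end{lem}

\begin{proof}
Let $k:=\lfloor\bar a^{-\ell}\rfloor\ge2q$ and $N:=k\ell$. Split $[N]$ into $k$ blocks $J$ of size $\ell$, and let
\[f(x):=\min_J\max_{n\in J}\min\{r,d(x_n,A)\}.\]
Then $f=0$ if some block has all its entries in $A$, and $f=r$ if no block has all its entries in $A_r$.

Condition on the at most $q$ blocks that contain a coordinate used by $g$. This makes $g$ constant. With probability at least $1-q\bar a^{\,\ell}\ge1/2$, none of these blocks has all its entries in $A_r$. In that event the conditional probability that $f=r$ is at least $(1-\bar a^{\,\ell})^k\ge1/4$. The conditional probability that $f=0$ is at least
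\[1-(1-a^\ell)^{k/2}\ge ka^\ell/4\ge(a/\bar a)^\ell/8.\]
Any constant is at distance at least $r/2$ from one of $0$ and $r$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
If (a) fails, then some $A$ and $r$ have $0<a=\bar a<1$. For any $q$, Lemma~\ref{lem:tribes} with $\ell$ large gives an $f$ at $L_1$-distance at least $r/32$ from every function of $q$ coordinates.

If (b) fails, then for some $r$ and $\Lambda$ there are sets with $a>0$ arbitrarily small and $\bar a\le\Lambda a$. For any $q$, the lemma with $\ell=1$ gives the lower bound $r/(32\Lambda)$. In both cases the junta property fails.

Suppose finally that $\spt\mu$ is compact. Then (b) is automatic, since $r$-balls centred on the support have measures bounded below. If the support is connected, then $\lambda(r)>0$ for all $r$, which implies (a). Otherwise it splits into two non-empty compact sets at positive distance, and (a) fails.
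\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(ii)]
Since $\theta/2>\lambda(r)$, some $A$ has $\bar a<a^{1-\theta/2}$. Then $\bar a<1$ and $a/\bar a\ge\bar a^{\,\theta/(2-\theta)}\ge\bar a^{\,\theta}$. Let $\ell$ be least with $\bar a^{\,\ell}\le1/(2q)$. Then $(a/\bar a)^\ell\ge(\bar a/(2q))^\theta$, and Lemma~\ref{lem:tribes} applies.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cube}]
Let $A$ be an interval of length $1/4$ and let $r:=2s$. Then $\bar a\le1/4+4s\le1/2$ and $a/\bar a\ge\rme^{-16s}$. With $\ell:=\lceil\log_2(2q)\rceil$, Lemma~\ref{lem:tribes} gives a probability of at least $\rme^{-2}q^{-24s}/16\ge q^{-24s}/120$. Taking $s:=\min\{1/16,p/\log(\rme q)\}$ gives $\|f-g\|_p\ge cs$.
\end{proof}

\section{Some questions about the exponent}\label{sec:ques}

It is natural to hope that Theorem~\ref{thm:compact}(i) always holds with $K=1/\lambda(r)$. In that generality this is false, so some further quantity such as the covering number must appear.

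To see this, let $k=j^2$, let $n$ be even, and let $X=[n]^k$ with the uniform measure and the unnormalized Hamming metric. By the Loomis--Whitney inequality, any $A\subseteq X$ has a projection onto $k-1$ coordinates of density at least $\mu(A)^{1-1/k}$. Hence $\lambda(2)\ge1/k$, whatever the value of $n$.

Let $\phi(y)$ be the truncation of $\#\{i:\ y(i)\le n/2\}-k/2$ to $[-j,j]$. This function is $1$-Lipschitz and symmetrically distributed, and $\|\phi\|_1\ge cj$. Define a $3$-Lipschitz function on $X^{n+1}$ by
\[f(x_0,x_1,\ldots,x_n):=\frac1j\sum_{i=1}^j\phi(x_{x_0(i)}).\]
If $|S|\le q$, then with probability at least $1-(j^2+jq)/n$ the indices $x_0(1),\ldots,x_0(j)$ are distinct and outside $S$. Given this, $f$ is an average of $j$ independent copies of $\phi$ that are independent of the coordinates in $S$. So Khintchine's inequality gives $\|f-E_Sf\|_1\ge c\sqrt j$ once $n$ is large in terms of $j$ and $q$. On the other hand, the bound with $K=1/\lambda(2)$ would give $\|f-E_Sf\|_1\le5\omega_f(6)\le90$ for $q=\lceil\rme^{Ck}\rceil$. This is a contradiction for large $j$.

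In this example the space grows with $q$, so it says nothing about the rate of decay for a fixed space.

\begin{ques}
For a fixed compact connected space, can the factor $L(\eps/15)^2$ be removed from the exponent in~\eqref{eq:exponent}, if one allows a prefactor that depends on the space and on $\eps$, and an absolute constant in place of $15$?
\end{ques}

Even on the torus, Theorem~\ref{thm:cube} leaves a constant undetermined.

\begin{ques}
Let $\theta(s)$ be the supremum of those $\theta$ for which $1$-Lipschitz functions on $\bbT^N$ lie within $s$ of juntas on $q$ coordinates outside sets of measure $\mathrm{O}(q^{-\theta})$, uniformly in $N$ and the function. Does $\theta(s)/s$ converge as $s\to0$, and if so, to what?
\end{ques}

\end{document}
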